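\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf\boldmath Protecting the Tree-Level Determination of $\gamma$\\ against New Physics}\\[0.3cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
{\small\noindent
The angle $\gamma$ from $B\to DK$ decays is the reference for new-physics searches with $B$ mesons. Complex current--current Wilson coefficients can shift it, and existing analyses leave room for $5^\circ$ or more. We show that the measured strong phases force such a shift to be accompanied by direct CP violation, from which it can be determined. We obtain a formula for $\gamma$ in which the new phase cancels up to third-order terms, and we find that the shift in radians cannot exceed the CP asymmetry of $B_d\to D^0\pi^0$. The hadronic input is stated explicitly and only multiplies measured asymmetries. Present data leave an uncertainty of $0.2^\circ$--$0.6^\circ$ for central hadronic parameters, and of $1.4^\circ$ for the least favourable ones. The relevant imaginary part of $C_1$ is below $0.04$ at 95\% C.L.}

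\section{Introduction}
A search for new physics (NP) in loop processes needs a unitarity triangle that has been fixed independently. Fleischer's survey of $B$ physics at the LHC \cite{RF} assigned this task to the tree decays $B^\pm\to DK^\pm$, $B_d\to DK^{*0}$ and $B_s\to D_s^\mp K^\pm$, and regarded the resulting $\gamma$ as practically insensitive to NP. The methods \cite{methods} have a negligible theoretical error in the Standard Model (SM) \cite{BZ}, and LHCb has now reached $\gamma=(63.2^{+2.3}_{-2.2})^\circ$ \cite{comb}.

The insensitivity to NP has turned out to be an assumption. Brod, Lenz, Tetlalmatzi-Xolocotzi and Wiebusch \cite{BLTW} allowed for flavour-universal complex contributions to the Wilson coefficients $C_{1,2}$. They found the range $-0.62<{\rm Im}\,\Delta C_1(m_b)<0.14$, and estimated that a value of $0.1$ moves $\gamma$ by $4^\circ$. The global analysis of \cite{LT} leaves $\pm5^\circ$ even for its more optimistic hadronic input. Both papers use a guessed, real value for the hadronic factor that converts ${\rm Im}\,C_1$ into a shift of $\gamma$, and both ask for a better evaluation.

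Direct CP violation from tree-level NP has been studied in colour-allowed decays \cite{FM,GLRS}. The recent work \cite{GPUZ} includes the asymmetry of $B^-\to D^0\pi^-$, calculated in the PQCD approach, for NP confined to $b\to c$ transitions. None of these analyses gives a way of removing the NP contribution from $B^\pm\to DK^\pm$.

We do this for the scenario of \cite{BLTW,LT}. There are three results:
\begin{itemize}
\item The hadronic factor can largely be fixed by data. It is more than four times as large as was assumed, and mostly imaginary.
\item The NP contribution therefore makes the amplitude ratios $r_\mp$ of $B^-$ and $B^+$ decays unequal. Their difference gives the correction to $\gamma$, see (\ref{main1}).
\item The same contribution generates a CP asymmetry in $B_d\to D^0\pi^0$, which Belle has measured. This asymmetry bounds the shift, see (\ref{main2}) and (\ref{limits}).
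\end{itemize}
The identities of Section~\ref{ssec:gen} are exact. The numerical statements also depend on the hadronic ranges (\ref{ranges}), which are estimates based on the $1/N_c$ and heavy-quark expansions. The idea of factorizing only the colour-singlet operator, and leaving the other matrix element to the data, was used for $B_d\to J/\psi K_{\rm S}$ in \cite{JKLL}.

\section{A Brief Look at the Data}\label{sec:data}
We define $z_\mp=x_\mp+iy_\mp$ as the ratio of the suppressed to the favoured amplitude of $B^\mp\to DK^\mp$. The phase convention is the usual one, in which the rate into a CP-even $D$ state is proportional to $|1+z_\mp|^2$. Without loss of generality,
\begin{equation}\label{zdef}
z_\mp=r_\mp e^{i(\delta_B\mp\gamma_{\rm eff})},\qquad a_z\equiv\frac{r_--r_+}{r_-+r_+}.
\end{equation}
In the SM, $\gamma_{\rm eff}=\gamma$ and $a_z=0$. We take the standard solution $0<\gamma_{\rm eff}<180^\circ$.

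Dalitz-plot analyses measure $z_-$ and $z_+$ separately, and impose $r_-=r_+$ only afterwards \cite{GGSZ,Run3}. As an illustration we use the results of \cite{GGSZ}, in units of $10^{-2}$:
\begin{equation}
\begin{array}{ll}
x_-=5.68\pm1.01, & y_-=6.55\pm1.22,\\
x_+=-9.30\pm1.02,\quad & y_+=-1.25\pm1.29.
\end{array}
\end{equation}
Neglecting correlations, they give
\begin{equation}\label{zdata}
\gamma_{\rm eff}=(69.3\pm5.4)^\circ,\qquad a_z=-0.040\pm0.085.
\end{equation}
For the CP-even parameters we use $r_B=0.096\pm0.002$ and $\delta_B=(123\pm3)^\circ$ \cite{comb}. We also need $R\equiv|V_{ub}V_{cs}/(V_{cb}V_{us})|=0.39\pm0.02$.

Let $T$, $C$ and $S$ denote the amplitudes of $\bar B^0\to D^+K^-$, $\bar B^0\to D^0\bar K^0$ and $B^-\to D^0K^-$. Let $T_\pi$, $C_\pi/\sqrt2$ and $S_\pi$ be those of $\bar B^0\to D^+\pi^-$, $\bar B^0\to D^0\pi^0$ and $B^-\to D^0\pi^-$. Isospin implies the well-known triangle relations \cite{iso}
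\begin{equation}\label{tri}
S=T+C,\qquad S_\pi=T_\pi+C_\pi,
\end{equation}
which hold for each current--current operator separately. In the same order, the branching ratios are $(2.05,\,0.55,\,3.64)\times10^{-4}$ and $(2.51,\,0.267,\,4.61)\times10^{-3}$, and $\tau_{B^+}/\tau_{B_d}=1.076$ \cite{PDG}. The cosine rule then yields
\begin{equation}\label{sk}
s\equiv\frac ST=1.285\,e^{i\omega},\quad \omega=\pm22.0^\circ;\qquad
k_\pi\equiv\frac{C_\pi}{T_\pi}=0.461\,e^{i\vartheta},\quad \vartheta=\pm57.6^\circ,
\end{equation}
with errors of about $2^\circ$ on $\omega$ and $5^\circ$ on $\vartheta$. The rates do not fix the orientation of the triangles, and we shall keep both signs.

Finally, Belle has measured \cite{Belle}
\begin{equation}\label{Adata}
{\cal A}_{00}\equiv\frac{\Gamma(\bar B^0\to D^0\pi^0)-\Gamma(B^0\to\bar D^0\pi^0)}{\Gamma(\bar B^0\to D^0\pi^0)+\Gamma(B^0\to\bar D^0\pi^0)}=(0.42\pm2.05\pm1.22)\%.
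\end{equation}
The SM contribution arises through doubly Cabibbo-suppressed $B$ and $D$ decays. It is at most about $0.25\%$ and will be neglected.

\section{Tree Decays with Complex Wilson Coefficients}
\subsection{General Features}\label{ssec:gen}
For $q\in\{d,s\}$, the effective Hamiltonian is
\begin{equation}\label{Heff}
{\cal H}=\frac{G_{\rm F}}{\sqrt2}\sum_{i=1,2}C_i\left[V_{cb}V_{uq}^*\,Q_i^c+V_{ub}V_{cq}^*\,Q_i^u\right]+\mbox{h.c.},
\end{equation}
\begin{equation}
Q_1^c=(\bar qb)(\bar cu),\quad Q_2^c=(\bar cb)(\bar qu),\quad Q_1^u=(\bar qb)(\bar uc),\quad Q_2^u=(\bar ub)(\bar qc),
\end{equation}
where each bracket is a colour-singlet $V-A$ current. We make no assumption about $b\to c\bar cq$ or $b\to u\bar uq$ transitions, or about $B^0_q$--$\bar B^0_q$ mixing.

Some relation between the two terms of (\ref{Heff}) is indispensable. An overall phase of one term relative to the other would be identical to a change of $\gamma$ in all of these decays.

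At $\mu\simeq m_b$ we write
\begin{equation}
C_2=c_2\,e^{i\theta},\qquad C_1=(c_1+i\zeta)\,e^{i\theta},
\end{equation}
with real $c_1$, $\zeta$ and $c_2>0$. The phase $\theta$ cancels in $z_\mp$ and in all direct CP asymmetries, so that $\zeta$ is the parameter to be controlled.

Let $A_-$ be the amplitude of a $b$-quark decay and $A_+$ that of its CP conjugate. We remove from both the factor $G_{\rm F}/\sqrt2$, the CKM factor, $e^{\pm i\theta}$ and convention-dependent phases. The CP invariance of QCD then gives
\begin{equation}\label{Apm}
A_\mp=\langle c_2Q_2+c_1Q_1\rangle\pm i\zeta\langle Q_1\rangle .
\end{equation}
Any two non-zero complex numbers can be parametrized as
\begin{equation}\label{mean}
A_\mp=\hat A\,(1\pm a)\,e^{\pm i\Delta},\qquad |a|<1,\quad|\Delta|\le90^\circ .
\end{equation}
Here $\Delta$ is the weak phase induced by NP, and $2a/(1+a^2)$ is the direct CP asymmetry. The half-difference of the two amplitudes is $i\zeta\langle Q_1\rangle$ by (\ref{Apm}), and $i\hat A(\sin\Delta-ia\cos\Delta)$ by (\ref{mean}). Consequently,
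\begin{equation}\label{key}
\sin\Delta=\zeta\,{\rm Re}\,h,\qquad a\cos\Delta=-\zeta\,{\rm Im}\,h,\qquad h\equiv\frac{\langle Q_1\rangle}{\hat A},
\end{equation}
to all orders in $\zeta$. The denominator of $h$ is the physical mean amplitude, which we can take from experiment. The matrix element $\langle Q_2\rangle$, which cannot be calculated in colour-suppressed decays, has thus been eliminated.

The half-sum gives $\langle c_2Q_2+c_1Q_1\rangle=\hat A(\cos\Delta+ia\sin\Delta)$. The mean amplitudes therefore obey (\ref{tri}) and (\ref{sk}) up to terms of order $|\zeta h|^2$. We shall neglect these terms, and return to large values of $\zeta$ in Section~\ref{ssec:large}.

\boldmath\subsection{The Matrix Elements of $Q_1$}\unboldmath
In $\bar B^0\to D^0\bar K^0$, the operator $Q_1^c$ produces the $D^0$ from one colour-singlet current, while the other current induces the $\bar B^0\to\bar K^0$ transition. The two currents lie on separate quark loops. Connecting them takes at least two gluons and costs a factor $1/N_c^2$ \cite{BGR}. Up to a phase common to all factorized amplitudes,
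\begin{equation}\label{F}
\langle Q_1\rangle_C=F_K\left[1+{\cal O}(1/N_c^2)\right],\qquad F_P\equiv f_D\,(m_B^2-m_P^2)\,F_0^{BP}(m_D^2).
\end{equation}
The familiar failure of factorization in colour-suppressed decays concerns $Q_2$, whose factorizable and non-factorizable parts are of the same order in $1/N_c$. It does not affect (\ref{F}).

Let $U$ denote the amplitude of $B^-\to\bar D^0K^-$, with its sign chosen such that the factorized matrix element of $Q_1^u$ is $+F_K$. The correction is again of order $1/N_c^2$, plus an annihilation term suppressed by both $1/N_c$ and $\Lambda_{\rm QCD}/m_b$. Similarly, $\langle Q_1\rangle_{C_\pi}=F_\pi$ up to $1/N_c^2$ terms and a power-suppressed exchange term.

The colour-allowed amplitude $T$ factorizes in the heavy-quark limit, with a strong phase of only a few degrees \cite{QCDF}. At leading order,
\begin{equation}
\langle Q_1\rangle_T=\tfrac13f_K(m_B^2-m_D^2)F_0^{BD}(m_K^2)\simeq0.40\,F_K .
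\end{equation}
We use $f_D=0.212$~GeV, $f_K=0.156$~GeV, $F_0^{BK}\simeq0.36$, $F_0^{B\pi}\simeq0.27$ and $F_0^{BD}\simeq0.67$ \cite{FLAG}. These give $F_K=2.11\,{\rm GeV}^3$ and $F_\pi=1.59\,{\rm GeV}^3$. With $|V_{cb}|=0.0411$, the measured rates give $|\hat T|=2.17\,{\rm GeV}^3$ and $|\hat T_\pi|=1.74\,{\rm GeV}^3$. Our hadronic input is then
\begin{equation}\label{ranges}
\begin{array}{ll}
\xi\equiv\langle Q_1\rangle_C/\hat T=0.97\,(1+\epsilon), & |\epsilon|\le0.25,\\[3pt]
\langle Q_1\rangle_U/\hat T=\xi\,(1+\epsilon_U), & |\epsilon_U|\le0.2,\\[3pt]
\langle Q_1\rangle_T/\hat T=\xi\,t, & |t-0.4|\le0.25,\\[3pt]
\langle Q_1\rangle_{C_\pi}/\hat T_\pi=0.94\,\xi\,(1+\epsilon_\pi),\quad & |\epsilon_\pi|\le0.2.
\end{array}
\end{equation}
The four parameters are complex and vary independently. The ranges of the $\epsilon$ parameters are about twice $1/N_c^2$. They allow $\varphi\equiv\arg\xi$ to reach $\pm14.5^\circ$, which also leaves room for power corrections of the size suggested by the colour-allowed rates \cite{BGHJD}. When combining $DK$ with $D\pi$ modes, we further assume that their $SU(3)$-related triangles have the same orientation. Measured inputs are kept at their central values, since their errors matter less than these ranges.

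The phase of $\langle Q_1\rangle_U$ can be checked without factorizing it, by combining a Fierz identity with flavour symmetry in the spirit of \cite{NR}. For $q=s$, the interchange $u\leftrightarrow s$ swaps $Q_1^u$ and $Q_2^u$. It also maps $B^-\to\bar D^0K^-$ onto $\bar B_s\to D_s^-K^+$, whose amplitude we call $U_s$. In the symmetry limit,
\begin{equation}
\hat U=c_2\langle Q_2\rangle_U+c_1\langle Q_1\rangle_U,\qquad
\hat U_s=c_2\langle Q_1\rangle_U+c_1\langle Q_2\rangle_U,
\end{equation}
so that
\begin{equation}\label{Vspin}
\langle Q_1\rangle_U=\frac{c_2\hat U_s-c_1\hat U}{c_2^2-c_1^2}.
\end{equation}
Neglecting exchange topologies, the $B_s\to D_s^\mp K^\pm$ data \cite{DsK} give $R\,\hat U_s/\hat T=(0.32\pm0.04)\,e^{-i(12\pm7)^\circ}$. For $c_2=1.1$ and $c_1=-0.2$, the $\hat U$ term is a 7\% correction. We find $\langle Q_1\rangle_U/\hat T\simeq0.8\,e^{-i14^\circ}$, which lies inside (\ref{ranges}).

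\boldmath\subsection{The Decay $B^\pm\to DK^\pm$}\unboldmath
We first have to fix a sign. The current $\bar c\gamma^\mu\gamma_5u+\bar u\gamma^\mu\gamma_5c$ creates only the CP-odd $D$ state. Equal factorized $b\to c$ and $b\to u$ amplitudes thus correspond to $1+z=0$, and
\begin{equation}\label{z}
z_\mp=-R\,e^{\mp i\gamma}\,U_\mp/S_\mp .
\end{equation}
Inserting (\ref{mean}) and comparing with (\ref{zdef}), we obtain the exact relations
\begin{equation}\label{exact}
\gamma_{\rm eff}=\gamma-\Delta_U+\Delta_S,\qquad a_z=\frac{a_U-a_S}{1-a_Ua_S}.
\end{equation}
Using (\ref{key}), and introducing $\eta\equiv h_U-h_S=|\eta|e^{i\psi}$, they become
\begin{equation}\label{lin}
\gamma_{\rm eff}-\gamma=-\zeta\,{\rm Re}\,\eta+{\cal O}(\zeta^3),\qquad a_z=-\zeta\,{\rm Im}\,\eta+{\cal O}(\zeta^3).
\end{equation}
The first relation corresponds to the shift found in \cite{BLTW}, where $\eta\simeq0.6/C_2$ was adopted. The second is empty for real $\eta$. Otherwise it allows us to eliminate $\zeta$:
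\begin{equation}\label{main1}
\boxed{\;\gamma=\gamma_{\rm eff}-\frac{r_--r_+}{r_-+r_+}\,\cot\psi+{\cal O}(\zeta^3).\;}
\end{equation}
It remains to show that $\psi$ stays away from $0^\circ$ and $180^\circ$.

Isospin gives $h_S=\xi(1+t)/s$, and (\ref{z}) gives $\hat U/\hat S=(r_B/R)\,e^{i(\delta_B-\pi)}$. Hence
\begin{equation}\label{eta}
\eta=\frac{\xi}{s}\,W,\qquad W=(1+\epsilon_U)\,\frac{R}{r_B}\,e^{i(\pi-\delta_B)}-1-t .
\end{equation}
The first term of $W$ is the largest. Its central value $4.06\,e^{i57^\circ}$ is a measured number. By (\ref{ranges}), $W$ lies in a disc:
\begin{equation}\label{disc}
|W-W_0|\le0.2\times4.06+0.25=1.06,\qquad W_0=0.81+3.41\,i=3.50\,e^{i76.6^\circ}.
\end{equation}
For central parameters we find
\begin{equation}
\eta=\left\{\begin{array}{ll}2.64\,e^{i54.6^\circ}=1.53+2.15\,i & (\omega>0),\\[2pt] 2.64\,e^{i98.6^\circ}=-0.39+2.61\,i\quad & (\omega<0).\end{array}\right.
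\end{equation}
The phase $\psi=\arg W+\varphi-\omega$ can move from these values by at most $\arcsin(1.06/3.50)+14.5^\circ=32.1^\circ$. For either orientation, and throughout (\ref{ranges}),
\begin{equation}\label{psi}
22^\circ<\psi<131^\circ,\qquad-0.9<\cot\psi<2.5 .
\end{equation}
The reason is easy to see. The new amplitude is nearly factorizable, while the measured $\delta_B$ shows that the full $b\to u$ amplitude is not. The two therefore have a large relative strong phase, and NP cannot rotate $z_\mp$ without also changing their lengths.

With (\ref{zdata}), formula (\ref{main1}) gives
\begin{equation}
\gamma=(70.9\pm6.4)^\circ\quad(\omega>0),\qquad\gamma=(69.0\pm5.4)^\circ\quad(\omega<0).
\end{equation}
At central hadronic parameters, allowing for NP thus increases the error by at most 20\%. Over the whole range (\ref{psi}), the central value moves between $67^\circ$ and $75^\circ$, and the error can grow to $13^\circ$. These numbers use a single measurement and only the $q=s$ part of (\ref{Heff}). Since $\cot\psi$ multiplies $a_z$, the hadronic uncertainty decreases with the statistical one as long as no NP signal appears.

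\boldmath\subsection{The Decay $B_d\to D^0\pi^0$}\unboldmath
A considerably stronger constraint is already available. For this channel,
\begin{equation}
h_\pi=\frac{0.94\,\xi\,(1+\epsilon_\pi)}{k_\pi},
\end{equation}
with the central value $1.98\,e^{-i\vartheta}$, so that ${\rm Im}\,h_\pi=\mp1.67$. Here the isospin triangle supplies the strong phase that turns $\zeta$ into a rate asymmetry. By (\ref{key}),
\begin{equation}\label{A00}
{\cal A}_{00}=-2\zeta\,{\rm Im}\,h_\pi+{\cal O}(\zeta^3).
\end{equation}
Throughout (\ref{ranges}),
\begin{equation}\label{Imh}
|{\rm Im}\,h_\pi|\ge\frac{0.94\,|\xi|}{0.461}\Big[|\sin(\vartheta-\varphi)|-0.2\Big]\ge1.98\times0.75\times0.483>0.71 .
\end{equation}
Combining (\ref{A00}) with (\ref{lin}), we obtain the sum rule
\begin{equation}\label{sum}
\gamma_{\rm eff}-\gamma=\kappa\,{\cal A}_{00}+{\cal O}(\zeta^3),\qquad\kappa=\frac{{\rm Re}\,\eta}{2\,{\rm Im}\,h_\pi}.
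\end{equation}
The modulus of $\xi$ cancels in $\kappa$. The central values are $\kappa=-0.46$ for $\omega,\vartheta>0$ and $\kappa=-0.12$ for $\omega,\vartheta<0$.

To bound $\kappa$, we use (\ref{eta}), (\ref{disc}) and the first inequality of (\ref{Imh}):
\begin{equation}
|\kappa|\le\frac{0.461}{2\times0.94\times1.285}\,g=0.191\,g,\qquad
g=\frac{3.50\,|\cos(76.6^\circ+\varphi-\omega)|+1.06}{|\sin(\vartheta-\varphi)|-0.2}.
\end{equation}
We claim that $g<5.1$ for $|\varphi|\le14.5^\circ$, and treat the two orientations in turn:
\begin{itemize}
\item For $\omega,\vartheta<0$, the numerator is at most $3.50\cos66.9^\circ+1.06=2.43$, and the denominator is at least $\sin43.1^\circ-0.2=0.483$. Hence $g\le5.04$.
\item For $\omega,\vartheta>0$, the claim is equivalent to
\[
5.1\sin(57.6^\circ-\varphi)-3.50\cos(54.6^\circ+\varphi)>2.08 .
\]
The left-hand side equals $2.18$ and $2.24$ at the two ends of the interval. It is a sinusoid in $\varphi$ that is positive at both ends of an interval shorter than $180^\circ$. It is therefore concave there, and takes its minimum at an end point.
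\end{itemize}
Thus $|\kappa|<0.98$. With angles in radians, and up to third-order terms, we arrive at
\begin{equation}\label{main2}
\boxed{\;|\gamma_{\rm eff}-\gamma|\le\left|{\cal A}_{00}\right|.\;}
\end{equation}

For central hadronic parameters, the measurement (\ref{Adata}) gives $\zeta=\pm(0.001\pm0.007)$ and
\begin{equation}\label{central}
\gamma_{\rm eff}-\gamma=\left\{\begin{array}{ll}(-0.11\pm0.63)^\circ\quad&(\omega>0),\\[2pt](-0.03\pm0.16)^\circ&(\omega<0).\end{array}\right.
\end{equation}
In the least favourable case allowed by (\ref{ranges}), the error becomes $1.4^\circ$. Using $|{\cal A}_{00}|<5.1\%$ at 95\% C.L., we obtain for all parameters in (\ref{ranges})
\begin{equation}\label{limits}
|\zeta|<0.036,\qquad|\gamma_{\rm eff}-\gamma|<2.9^\circ\qquad(95\%\ \mbox{C.L.}).
\end{equation}
The first limit reduces the width of the interval in \cite{BLTW} by a factor of ten. The gain for $\gamma$ is larger than a comparison with the quoted $4^\circ$ suggests. With ${\rm Re}\,\eta=1.53$, the value $\zeta=0.1$ behind that estimate would have produced a shift of $9^\circ$.

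\boldmath\subsection{The Case of Large $\zeta$}\label{ssec:large}\unboldmath
The direct CP asymmetries of $B_d\to D^0\pi^0$, $B^-\to D^0\pi^-$ and the colour-allowed decay $B_s\to D_s^-\pi^+$ are all compatible with zero (see \cite{Belle,GPUZ}). The $D\pi$ triangles of $B$ and $\bar B$ decays are therefore congruent to good accuracy. If they have the same orientation, the mean amplitudes have the phases (\ref{sk}). The exact relation (\ref{key}) then gives $|\zeta\,{\rm Im}\,h_\pi|\le|a_{C_\pi}|$, and $\zeta$ is small.

The triangles could instead be mirror images. In that case $\vartheta$ would be a weak phase, with $|\Delta_{C_\pi}|+|\Delta_{T_\pi}|\ge57.6^\circ$. Suppose that $|\zeta\xi|\le0.25$, and use the generous estimate $|h_{T_\pi}|\le|\xi|$ (the expected value is $0.4|\xi|$). Then (\ref{key}) gives
\begin{equation}
|\Delta_{C_\pi}|\le\arcsin\frac{0.25\times0.94\times1.2}{0.461}=37.7^\circ,\qquad|\Delta_{T_\pi}|\le14.5^\circ,
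\end{equation}
which is not enough. The mirror solution thus needs $|\zeta\xi|>0.25$.

The $DK$ triangles would be mirror images as well, making $\hat S/\hat T$ real. We would have $31^\circ\le\arg h_U\le83^\circ$ and
\begin{equation}
{\rm Im}\,h_U\ge0.8\times\frac{4.06}{1.285}\,|\xi|\sin31^\circ=1.30\,|\xi| .
\end{equation}
By (\ref{key}), this implies $|a_U|>0.32$. Since the asymmetry of the favoured mode is at most at the percent level \cite{PDG}, $a_z\simeq a_U$. The mirror solution therefore disagrees with (\ref{zdata}) by more than three standard deviations.

\subsection{Further Benchmark Decays}
Let us briefly consider the other two tree strategies of \cite{RF}:
\begin{enumerate}
\item In $B_d\to DK^{*0}$, the $b\to u$ and $b\to c$ amplitudes $U^*$ and $C^*$ both arise from $D$ emission. (The star here labels the $K^*$ mode.) Their $Q_1$ matrix elements agree up to $1/N_c^2$ terms, so that $\zeta$ cancels in $U^*_\mp-C^*_\mp$. The analogue of (\ref{z}) then gives
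\begin{equation}
|C^*_-|\,\left|R+z_-e^{i\gamma}\right|=|C^*_+|\,\left|R+z_+e^{-i\gamma}\right| .
\end{equation}
This equation for $\gamma$ holds to all orders in $\zeta$ and needs neither form factors nor an isospin triangle. However, $\delta_B=(192\pm6)^\circ$ in this channel \cite{comb}. The equation is thus nearly degenerate and sensitive to the $1/N_c^2$ terms, and can serve only as a cross-check.
\item In $B_s\to D_s^\mp K^\pm$, a $b$ decay interferes with a $\bar b$ decay, and $\theta$ no longer cancels. The product of the two interference parameters \cite{FM} determines
\begin{equation}
\phi_s+\gamma-2\theta-\Delta_{T_s}-\Delta_{U_s},
\end{equation}
where $T_s$ is the amplitude of $\bar B_s\to D_s^+K^-$. Both amplitudes are colour-allowed, with $|h|\approx0.4$, so that (\ref{limits}) restricts the last two terms to about $2^\circ$. The phase $\theta$ acts like a mixing phase and is not constrained by our analysis.
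\end{enumerate}

\section{Conclusions and Outlook}
Complex current--current coefficients were known to be able to displace the tree-level angle $\gamma$ by more than its present experimental error. We have shown that this displacement can be measured. It is given by the difference between $r_-$ and $r_+$ through (\ref{main1}), and by the CP asymmetry of $B_d\to D^0\pi^0$ through (\ref{sum}). The associated uncertainty is now $0.2^\circ$--$0.6^\circ$ for central hadronic parameters, and at most $1.4^\circ$ within (\ref{ranges}).

This carries over to the search for NP in $B^0_d$--$\bar B^0_d$ mixing described in \cite{RF}. The SM value of $\Delta M_d$ is proportional to $1+R_b^2-2R_b\cos\gamma$, with $R_b\simeq0.39$, and changes by 1.5\% per degree. A shift of $5^\circ$ would imitate an 8\% NP contribution to the mixing amplitude. The corresponding uncertainty is now at most about 2\%.

Our results have three limitations. They apply to the Hamiltonian (\ref{Heff}), and not to other Dirac structures or to unrelated phases in $b\to c$ and $b\to u$ transitions. The ranges (\ref{ranges}) are estimates supported by (\ref{Vspin}), and are not rigorous bounds of QCD. Finally, the numbers refer to $\gamma_{\rm eff}$ as defined in (\ref{zdef}). A combination that imposes $r_-=r_+$ responds to a mixture of ${\rm Re}\,\eta$ and ${\rm Im}\,\eta$, and we have not repeated such a fit.

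Including the effect in a combination requires only the replacement $z_\mp\to z_\mp(1\pm i\zeta\eta)$ and the constraint (\ref{A00}). A measurement of ${\cal A}_{00}$ to 0.5\% at Belle II would bring the uncertainty below $0.3^\circ$ throughout (\ref{ranges}), comparable to the statistical precision expected from the LHCb upgrades.

\end{document}
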